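\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Haf}{Haf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Real}{Re}

\title{Robust Phase Retrieval with Gabor Frames\\ and the Spectral Gap of the Sampling Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study phase retrieval in $\C^M$ for a Gabor frame with one random window and an arbitrary set $\Lambda$ of at least $M\log^C M$ time-frequency shifts. We show that the optimal stability constant, taken over all signals, is asymptotically equal to the spectral gap of $\Lambda$. In this sense, the known failure of phase retrieval on lattices is the only obstruction. If the gap is bounded below, a semidefinite program recovers every signal from noisy intensities, with a dimension-free error bound. We also prove the conjecture of Pfander and Salanevich that these frames are numerically robust to erasures, and we find the sharp constant. All three results follow from a description of the distribution of Gabor frame coefficients that holds for all signals at once.
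\end{abstract}

\section{Introduction}

Many measuring devices record the intensity of a wave but not its phase. Recovering the wave from such data is the \emph{phase retrieval} problem. In ptychography, a specimen is illuminated by translates of a single probe, and a diffraction pattern is recorded for each translate. In audio processing, the same kind of data is a sampled spectrogram.

In finite dimensions, these measurements are modelled by a \emph{Gabor frame} $(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. Here $g\in\C^M$ is the window, $\Lambda\subset\Z_M^2$, and $\pi(k,\ell)g(m)=e^{2\pi i\ell m/M}g(m-k)$. For a Hermitian matrix $H$, put
\[
\mathcal A(H)=\big(\langle H\pi(\lambda)g,\pi(\lambda)g\rangle\big)_{\lambda\in\Lambda}.
\]
The intensities of a signal $x$ are then $\mathcal A(xx^*)$. One would like to know for which $\Lambda$ they determine every $xx^*$ stably, and whether $xx^*$ can be computed efficiently.

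For $O(M)$ independent Gaussian frame vectors, the convex program PhaseLift recovers all signals stably \cite{CL}. For Fourier measurements with independent random masks, the guarantees of \cite{CLS,GKK} were recently improved to the optimal $O(\log M)$ masks \cite{HL}. These concern one fixed signal, and uniform recovery is left open in \cite{HL}.

Much less is known for a single window. Injectivity and stability results for all signals use the full set $\Lambda=\Z_M^2$ \cite{BF,AW,Li}, and smaller injective systems have been obtained with several windows \cite{Sal}. There is also an obstruction. Grohs and Liehr \cite{GL} showed that in $L^2(\mathbb R)$ no window does phase retrieval on any lattice.

Pfander and Salanevich \cite{PS} added polarization vectors \cite{ABFM} to a Gabor frame with a random window, and recovered a fixed signal from $O(M\log M)$ intensities. Their error bound involves the quantity
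\[
\Delta(p)=\min_{\Lambda'\subset\Lambda,\ |\Lambda'|\ge p|\Lambda|}\ \min_{\|x\|=1}\ \sum_{\lambda\in\Lambda'}|\langle x,\pi(\lambda)g\rangle|^2
\]
at $p=2/3$, which measures numerical robustness to erasures \cite{FM}. They conjectured that $\Delta(p)\ge c|\Lambda|/M$ for sets of size $M\log^\alpha M$ \cite[Conjecture 5.1]{PS}, and that their reconstruction is robust uniformly in the signal \cite[Conjecture 6.1]{PS}. The closest subsequent work is that of Salanevich and Strachan \cite{SS}. They obtain frame bounds for product sets, for arbitrary sets of size of order $M^2$, and for random sets of size $M^{1+\varepsilon}$. They also prove robustness to erasure rates up to $50\%$ for the Alltop window, with order $M^2$ frame vectors.

\subsection{Main results}

In this subsection, $g$ is uniformly distributed on the unit sphere of $\C^M$, and $\Lambda$ is an arbitrary fixed set. We write $K=|\Lambda|/M$ for the redundancy. ``With high probability'' means with probability at least $1-M^{-10}$. The \emph{stability constant} of the frame is
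\[
\beta(g,\Lambda)=\inf_{xx^*\ne yy^*}\ \frac{M^2}{|\Lambda|}\,\frac{\|\mathcal A(xx^*-yy^*)\|_2^2}{\|xx^*-yy^*\|_F^2}.
\]
The normalization is such that an average over all unit vectors, in place of the frame vectors, gives the value $M/(M+1)$. The \emph{spectral gap} of $\Lambda$ is
\[
\gamma(\Lambda)=1-\max_{\chi\ne1}\Big|\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}\chi(\lambda)\Big|,
\]
where $\chi$ runs over the nontrivial characters of $\Z_M^2$. It is the gap of the Cayley graph generated by $\Lambda$, and it vanishes exactly when $\Lambda$ lies in a coset of a proper subgroup.

\begin{theorem}\label{thm:stab}
There are numerical constants $C,c>0$ such that, if $M\ge C$ and $K\ge\log^C M$, then with high probability
\[
|\beta(g,\Lambda)-\gamma(\Lambda)|\le K^{-c}.
\]
Moreover, for any $\Lambda$ with $\gamma(\Lambda)=0$, every window has $\beta(g,\Lambda)=0$.
\end{theorem}

The last assertion is a finite version of the obstruction in \cite{GL}. The main content of the theorem is the lower bound, which shows that nothing else can go wrong. A gap also makes efficient reconstruction possible, by the program of \cite{CL}.

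\begin{theorem}\label{thm:lift}
There is a numerical constant $C$ with the following property. Suppose that $M\ge C$, $\gamma=\gamma(\Lambda)>0$ and $K\ge(\gamma^{-1}\log M)^C$. Then, with high probability, for all $x\in\C^M$ and all $\nu\in\mathbb R^\Lambda$, every minimizer $\hat X$ of $\|\mathcal A(X)-(\mathcal A(xx^*)+\nu)\|_1$ over $X\succeq0$ satisfies
\[
\|\hat X-xx^*\|_*\le C\gamma^{-3/2}\,\frac{M}{|\Lambda|}\,\|\nu\|_1 .
\]
\end{theorem}

Robustness to erasures needs no gap. Let $\xi$ be a \emph{real} standard Gaussian variable. For $0<p\le1$, let $\kappa(p)$ be the integral over $[0,p]$ of the quantile function of $\xi^2$. The density of $|\xi|$ is at most $\sqrt{2/\pi}$, so $\kappa(p)\ge\pi p^3/6$.

\begin{theorem}\label{thm:nerf}
For every $\varepsilon>0$ there is $\alpha$ such that, if $M\ge\alpha$ and $K\ge\log^\alpha M$, then with high probability
\[
\Big|\frac{M}{|\Lambda|}\Delta(p)-\kappa(p)\Big|\le\varepsilon\qquad\text{for all }0<p\le1,
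\]
and the upper frame bound of $(g,\Lambda)$ is at most $(1+\varepsilon)|\Lambda|/M$.
\end{theorem}

Taking $\varepsilon=p^3/50$ gives $\Delta(p)\ge\frac12p^3|\Lambda|/M$. This proves \cite[Conjecture 5.1]{PS} for every $\Lambda$ and every $p$, with an exponent $\alpha$ that depends on $p$.

\begin{remark}
For a scan $\Lambda=F\times\Z_M$, the gap is $1-\max_{\ell\ne0}\big||F|^{-1}\sum_{k\in F}e^{2\pi ik\ell/M}\big|$. If $F$ is a random set of $\log^C M$ positions, the gap tends to $1$, so one probe gives asymptotically the same stability constant as the whole sphere. If $F$ consists of $K$ consecutive positions, the gap is $O(K^2/M^2)$, and stability is lost when $K=o(M)$. Thus the geometry of the scan matters as well as the number of measurements.
\end{remark}

\begin{remark}
Let $\hat x\hat x^*$ be a best rank-one approximation of $\hat X$. The standard passage from matrices to vectors turns Theorem \ref{thm:lift} into
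\[
\min_\theta\|\hat x-e^{i\theta}x\|^2\le C\gamma^{-3}\,\frac{M\|\nu\|_2^2}{K\|x\|^2}.
\]
If $\|\nu\|_2\le\|x\|^2/M$, the right side is at most $C\|\nu\|_2$. This is the uniform bound asked for in \cite[Conjecture 6.1]{PS}, obtained without polarization vectors. However, we use a different decoder and a polylogarithmic number of shifts, and we make no claim about the algorithm in that conjecture.
\end{remark}

Section \ref{sec:setup} fixes notation and lists the results that we quote. Section \ref{sec:dist} describes the distribution of the frame coefficients, and Section \ref{sec:robust} deduces the three theorems from it. Section \ref{sec:concl} discusses what remains open. The result of Section \ref{sec:dist} is proved in the appendix.

\section{Notation and setup}\label{sec:setup}

We write $\langle x,y\rangle=y^*x$, and $\|\cdot\|$ for the Euclidean norm of a vector or the operator norm of a matrix. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$. A \emph{standard Gaussian vector} in a complex subspace has independent circular complex Gaussian coordinates of variance one.

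Let $G=\Z_M^2$ and $N=|\Lambda|=KM$. The characters of $G$ are
\[
e_\mu(\lambda)=e^{2\pi i(k'\ell-k\ell')/M},\qquad\lambda=(k,\ell),\quad\mu=(k',\ell').
\]
For a function $f$ on $\Lambda$, put $\Av f=N^{-1}\sum_{\lambda\in\Lambda}f(\lambda)$ and $\|f\|_\Lambda^2=\Av|f|^2$. We also use the dual pair of norms
\[
\|f\|_U=\max_{\mu\in G}|\Av(fe_\mu)|,\qquad
\|f\|_A=\min\Big\{\sum_\mu|a_\mu|:\ f=\sum_\mu a_\mu e_\mu\text{ on }\Lambda\Big\}.
\]
The norm $\|\cdot\|_A$ is submultiplicative and dominates $\|\cdot\|_\infty$. Furthermore,
\[
\|f\|_U\le\Av|f|,\qquad\|ff'\|_U\le\|f\|_U\|f'\|_A,\qquad\|f\|_\Lambda^2\le\|f\|_U\|f\|_A .
\]
Parseval's identity on $G$ gives
\begin{equation}\label{eq:pars}
\sum_\mu|\Av(fe_\mu)|^2=\frac MK\|f\|_\Lambda^2,\qquad
\Big\|\sum_\mu a_\mu e_\mu\Big\|_\Lambda^2\le\frac MK\sum_\mu|a_\mu|^2 .
\end{equation}

Let $L=\log^4M$. For $z\in\C$, we write $z^\flat$ for the nearest point to $z$ in the disc of radius $L$, and $z^\sharp=z-z^\flat$. Both maps are $1$-Lipschitz, and we apply them pointwise to functions.

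\subsection{Time-frequency shifts and reflections}

For $\lambda=(k,\ell)$ with $0\le k,\ell<M$, set $U_\lambda=e^{-\pi ik\ell/M}\pi(\lambda)$. Let $Rx(m)=x(-m)$ and $P_\lambda=RU_\lambda$. Direct computation shows that $P_\lambda$ is Hermitian and unitary, that $|\tr P_\lambda|\le2$, and that
\begin{equation}\label{eq:comm}
U_\lambda U_\mu U_\lambda^*=e_\mu(\lambda)U_\mu,\qquad P_\lambda U_\mu P_\lambda=e_\mu(\lambda)U_\mu^* .
\end{equation}
Each of the families $\{U_\lambda\}_{\lambda\in G}$ and $\{P_\lambda\}_{\lambda\in G}$ is an orthogonal basis of $\C^{M\times M}$. Define
\[
Z_\lambda(x,g)=g^*P_\lambda x\quad(\lambda\in\Lambda),\qquad W_\mu(x,g)=g^*U_\mu^*x\quad(\mu\in G).
\]
Since $|\langle x,\pi(\lambda)g\rangle|=|Z_\lambda(Rx,g)|$, we may work with the frame $\{P_\lambda g\}_{\lambda\in\Lambda}$ throughout. Orthogonality gives Moyal's identity $\sum_\mu|W_\mu(x,g)|^2=M\|x\|^2\|g\|^2$. In terms of the map $\T(A)=\Av(P_\lambda AP_\lambda)$, we obtain
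\begin{equation}\label{eq:moyal}
\|Z(x,g)\|_\Lambda^2=g^*\T(xx^*)g\le K^{-1}\|x\|^2\|g\|^2 .
\end{equation}
Expanding $xh^*$ in the basis $\{U_\mu\}$ and using \eqref{eq:comm} gives a form of the fundamental identity of Gabor analysis:
\begin{align}
P_\lambda xh^*P_\lambda&=\frac1M\sum_\mu e_\mu(\lambda)W_\mu(x,h)U_\mu^*,\label{eq:fund1}\\
Z(x,g)Z(y,h)&=\frac1M\sum_\mu W_\mu(x,h)W_\mu(y,g)\,e_\mu .\label{eq:fund2}
\end{align}

\subsection{Probabilistic tools}

Besides Gaussian concentration and the Hanson--Wright inequality, we use four known results.

\medskip\noindent\textbf{(K) Noncommutative Khintchine inequalities} \cite{LP,HP}. Let $g_a,h_b$ be independent standard Gaussian variables, and let $A_a,A_{ab}$ be matrices with at most $M^2$ rows and columns. For $q\ge\log M$, the $L^q$ norm of $\|\sum g_aA_a\|$ is at most
\[
C\sqrt q\,\max\Big\{\Big\|\sum A_aA_a^*\Big\|^{1/2},\ \Big\|\sum A_a^*A_a\Big\|^{1/2}\Big\}.
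\]
The $L^q$ norm of $\|\sum g_ah_bA_{ab}\|$ is at most $Cq$ times the largest of $\|\sum A_{ab}A_{ab}^*\|^{1/2}$, $\|\sum A_{ab}^*A_{ab}\|^{1/2}$, and the norms of the two block matrices $(A_{ab})_{a,b}$ and $(A_{ab})_{b,a}$.

\medskip\noindent\textbf{(R) Restricted isometries} \cite[Theorem 5.1]{KMR}. Let $g$ be standard Gaussian in $\C^M$, let $0<\delta<1$, and suppose that $M\ge C\delta^{-2}s\log^4M$. With probability at least $1-M^{-20}$,
\[
\sum_{\mu\in S}|W_\mu(x,g)|^2\le(1+\delta)M\|x\|^2\qquad\text{for all }x\text{ and all }|S|\le s .
\]

\medskip\noindent\textbf{(I) Information and transport.} If $\|x\|\le1$ and $w$ is an independent standard Gaussian vector, the mutual information of $x$ and $x+w/\sqrt t$ is at most $t$. The squared quadratic Wasserstein distance from a law to the standard Gaussian law is at most their relative entropy \cite{Tal}. Hence, if a standard Gaussian vector $\psi$ has mutual information at most $t$ with an observation $\mathcal O$, there is a standard Gaussian $\psi'$, independent of $\mathcal O$, with $\E\|\psi-\psi'\|^2\le t$. In particular, $\E\|\E[\psi\mid\mathcal O]\|^2\le t$.

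\medskip\noindent\textbf{(C) Matrix Chernoff bound} \cite{Tr}. The average of $\ell$ independent positive semidefinite $M\times M$ matrices, each with mean $I$ and norm at most $b$, is at least $I/2$ with probability at least $1-Me^{-\ell/(8b)}$.

\section{Distribution of Gabor frame coefficients}\label{sec:dist}

From now on, $g$ is standard Gaussian in $\C^M$ and $Z(x)=Z(x,g)$. For a fixed unit vector $x$, each $Z_\lambda(x)$ is a circular complex Gaussian variable. The empirical distribution of $Z(x)$ cannot be of this form for all $x$ at once, because the Wigner function $Z(g)$ is real. We show that the loss of circularity is the only deviation, and that it has a rigid structure.

Let $E\subset\C^M$ be a subspace, and let $V:E\to\ell_2(G)$ be linear with $\|V\|\le1$. For $\lambda\in\Lambda$, define the symmetric bilinear form
\begin{equation}\label{eq:tau}
\tau_\lambda(x,y)=\sum_{\mu\in G}(Vx)_\mu(Vy)_\mu\,e_\mu(\lambda).
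\end{equation}
Its norm is at most one. By the Takagi factorization, there is a centered Gaussian process $\Gamma_\lambda(x)$, linear in $x\in E$, such that
\[
\E\,\Gamma_\lambda(x)\overline{\Gamma_\lambda(y)}=\langle x,y\rangle,\qquad\E\,\Gamma_\lambda(x)\Gamma_\lambda(y)=\tau_\lambda(x,y).
\]

\begin{theorem}\label{thm:dist}
For every $n\ge2$ there are $C_n,c_n>0$ such that, if $M\ge C_n$ and $K\ge\log^{C_n}M$, the following holds with probability at least $1-M^{-11}$.
\begin{enumerate}
\item[(a)] $\|Z^\sharp(x)\|_\Lambda\le K^{-c_n}$ for all unit vectors $x$.
\item[(b)] For every subspace $E$ of dimension at most $K^{1/8}$, there is a map $V$ as above such that, for all $m\le n$ and all unit vectors $x_1,\dots,x_m\in E$,
\[
\Big\|\prod_{i=1}^mZ^\flat(x_i)-\E\prod_{i=1}^m\Gamma(x_i)\Big\|_U\le K^{-c_n}.
\]
The same holds if any set of factors is conjugated in both products. The expectation is over $\Gamma$ only.
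\end{enumerate}
\end{theorem}

The proof is in the appendix. For independent masks, a uniform Gaussian limit of this kind was proved by Cherapanamjeri and Nelson \cite{CN}, using nets at several scales. A single window has only as many degrees of freedom as the signal, so a union bound has no room to spare.

We instead regard the worst signal as a random vector that depends on $g$, and we observe it through heavy Gaussian noise. The observation reveals little about $g$, but products of noisy coefficients are still unbiased. The only terms that survive are linear in the noise. They give an integration by parts formula, although the signal need not depend smoothly on the window. Adding Gaussian noise to the test vectors of a tensor is an idea from the work of Lata\l a \cite{Lat} and Aden-Ali \cite{AA}; see also \cite{BGJLR}. Here we have to evaluate the surviving terms, and to adapt the noise level to scales that depend on the signal.

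\section{Robustness to erasures and noise}\label{sec:robust}

The normalized window $g/\|g\|$ is uniform on the sphere, and $\|g\|^2/M=1+O(K^{-1/3})$ with probability at least $1-M^{-11}$. We work on this event and on the event of Theorem \ref{thm:dist}. Constants and powers of $\log M$ are absorbed into powers of $K$ by enlarging the exponent in the lower bound for $K$. Theorem \ref{thm:dist} gives, for all unit $x$,
\begin{equation}\label{eq:energy}
\Av\big||Z(x)|^2-|Z^\flat(x)|^2\big|\le K^{-c},\qquad\big|\Av|Z(x)|^2-1\big|\le K^{-c}.
\end{equation}
We write $v_0=g/\|g\|$. Since $Z^\flat(v_0)$ is real, its square equals its squared modulus. For any admissible subspace containing $v_0$, part (b) therefore gives
\begin{equation}\label{eq:wigner}
\Av\big(1-|\tau_\lambda(v_0,v_0)|\big)\le K^{-c}.
\end{equation}

\subsection{Order statistics and erasures}

\begin{proof}[Proof of Theorem \ref{thm:nerf}]
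For a nonnegative random variable $X$, the integral of its quantile function over $[0,p]$ equals
\[
\mathcal L_p(X)=\sup_{t\ge0}\big(\E\min(X,t)-(1-p)t\big).
\]
This functional is $1$-Lipschitz in the Wasserstein distance $W_1$. With $\lambda$ uniform on $\Lambda$ and $p'=\lceil pN\rceil/N$,
\[
\frac MN\Delta(p)=\frac M{\|g\|^2}\min_{\|x\|=1}\mathcal L_{p'}\big(|Z_\lambda(x)|^2\big).
\]

Let $\mathcal M$ be the set of mixtures of the laws of $a\xi^2+(1-a)\xi'^2$, where $\frac12\le a\le1$ and $\xi,\xi'$ are independent real standard Gaussians. For unit $x$ and fixed $\lambda$, the variable $|\Gamma_\lambda(x)|^2$ has such a law, with $a=(1+|\tau_\lambda(x,x)|)/2$. The set $\mathcal M$ is weakly compact and has uniformly exponential tails. By the method of moments, there are $k$ and $\delta>0$, depending only on $\varepsilon$, with the following property: a law on $[0,\infty)$ whose first $k$ moments are within $\delta$ of those of $\rho\in\mathcal M$ is within $\varepsilon/4$ of $\rho$ in $W_1$.

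Apply Theorem \ref{thm:dist} with $n=2k$, and use \eqref{eq:energy}. For every unit $x$, the law of $|Z_\lambda(x)|^2$ is then within $\varepsilon/2$ of the law of $|\Gamma_\lambda(x)|^2$, which lies in $\mathcal M$. Since $\min(\cdot,t)$ is concave, every law in $\mathcal M$ has $\mathcal L_{p'}\ge\kappa(p')$. For $x=v_0$, the mixture is within $O(K^{-c})$ of the law of $\xi^2$ by \eqref{eq:wigner}, so this lower bound is asymptotically attained. Finally, $\kappa$ is uniformly continuous, and the upper frame bound follows from \eqref{eq:energy}.
\end{proof}

The proof also gives a version, uniform in the signal, of the order statistics in \cite[Theorem 4.1]{PS}. The constant $\kappa(p)$ has order $p^3$, while circular Gaussian coefficients would give order $p^2$. The difference is caused by the Wigner function of the window.

\subsection{The optimal stability constant}

For a Hermitian matrix $H$ with spectral decomposition $\sum h_iy_iy_i^*$, put
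\[
Q=Q(H)=\sum_ih_i|Z(y_i)|^2,\qquad Q^\flat=\sum_ih_i|Z^\flat(y_i)|^2 .
\]
Thus $Q_\lambda=\langle HP_\lambda g,P_\lambda g\rangle$. In the rest of this section we use Theorem \ref{thm:dist} with $n=8$, and we write $\gamma=\gamma(\Lambda)$.

\begin{lemma}\label{lem:second}
If $\|H\|_*=1$ and $H$ has rank at most $K^{1/8}$, then
\[
\Av|Q-Q^\flat|\le K^{-c},\qquad\Av(Q^\flat)^2\ge(\tr H)^2+\gamma\|H\|_F^2-K^{-c},\qquad\Av(Q^\flat)^4\le106 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:energy}. For the other two, take $E=\ran H$. Since $\sum|h_i|=1$, we may replace $Z^\flat$ by $\Gamma$ at a cost of $K^{-c}$. The third bound then follows from Minkowski's inequality and $\E|\Gamma_\lambda(y_i)|^8\le105$. By Wick's formula,
\[
\E\Big(\sum_ih_i|\Gamma_\lambda(y_i)|^2\Big)^2=(\tr H)^2+\|H\|_F^2+\sum_{i,j}h_ih_j|\tau_\lambda(y_i,y_j)|^2 .
\]
Let $\tilde H=VHV^*$. By \eqref{eq:tau}, the average over $\Lambda$ of the last sum is
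\[
\sum_{\mu,\mu'}\Av(e_{\mu-\mu'})\,(\tilde H_{\mu\mu'})^2 .
\]
The diagonal terms are squares of real numbers. The other terms have total modulus at most $(1-\gamma)\|\tilde H\|_F^2\le(1-\gamma)\|H\|_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Up to the factor $M^2/\|g\|^4$, the constant $\beta$ is the infimum of $\Av Q^2/\|H\|_F^2$ over $H=xx^*-yy^*\ne0$. Normalize $\|H\|_*=1$, so that $\|H\|_F^2\ge1/2$. We have $Q^2\ge(Q^\flat)^2-2L^2|Q-Q^\flat|$, and Lemma \ref{lem:second} gives $\beta\ge\gamma-K^{-c}$.

For the upper bound, we adapt the construction of \cite{GL}. Choose $\mu\ne0$ and $|h|=1$ with $h^2\Av e_\mu=-(1-\gamma)$. Let $v=U_\mu v_0$ and
\[
H=hvv_0^*+\bar hv_0v^*=xx^*-yy^*,\qquad x,y=(hv\pm v_0)/\sqrt2 .
\]
The function $Z(v_0)$ is real, and \eqref{eq:comm} gives $Z(v)^2=e_\mu|Z(v)|^2$. Therefore, for any window,
\begin{equation}\label{eq:pair}
Q^2=2|Z(v_0)|^2|Z(v)|^2\big(1+\Real(h^2e_\mu)\big).
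\end{equation}
If $\gamma=0$, then $h^2e_\mu=-1$ on $\Lambda$, so $Q=0$. This gives $\beta=0$ unless $v$ is parallel to $v_0$. In that case, \eqref{eq:comm} puts all frame vectors in one eigenspace of the nonscalar matrix $U_\mu$. They do not span $\C^M$, and again $\beta=0$.

Now let $g$ be Gaussian. We have $\tr U_\mu=0$, $|\tr P_\lambda|\le2$ and $|\tr(P_\lambda U_\mu)|\le2$. By the Hanson--Wright inequality, with probability at least $1-M^{-11}$,
\[
|\langle v,v_0\rangle|\le C\sqrt{\log M/M},\qquad\|Z(v_0)\|_\infty+\|Z(v)\|_\infty\le C\sqrt{\log M}.
\]
So $\|H\|_F^2=2+O(K^{-c})$, and no clipping occurs in \eqref{eq:pair}. Apply Theorem \ref{thm:dist} to the span of $v_0$ and $v$. The functional $\tau_\lambda(v_0,\cdot)$ has norm at most one, so \eqref{eq:wigner} implies $\Av|\tau_\lambda(v_0,v)|^2\le K^{-c}$. Wick's formula now gives $\||Z(v_0)|^2|Z(v)|^2-1\|_U\le K^{-c}$. By \eqref{eq:pair}, $\Av Q^2=2\gamma+O(K^{-c})$.
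\end{proof}

\subsection{Recovery from noisy intensities}

Fourth moments have been used to analyze PhaseLift with independent frame vectors, for example in \cite{KRT}. Lemma \ref{lem:second} supplies the corresponding estimates for the frame itself.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The matrix $\hat X-xx^*$ has at most one negative eigenvalue, and minimality gives $\|\mathcal A(\hat X-xx^*)\|_1\le2\|\nu\|_1$. It thus suffices to show that $\Av|Q(H)|\ge c\gamma^{3/2}$ whenever $\|H\|_*=1$ and $H$ has at most one negative eigenvalue.

Suppose first that the rank of $H$ is at most $K^{1/8}$. Since $1\le|\tr H|+2\|H\|_F$, we have $(\tr H)^2+\|H\|_F^2\ge1/5$. Lemma \ref{lem:second} gives $\Av(Q^\flat)^2\ge\gamma/6$, and H\"older's inequality yields
\[
\Av|Q|\ge\frac{(\Av(Q^\flat)^2)^{3/2}}{(\Av(Q^\flat)^4)^{1/2}}-K^{-c}\ge c_0\gamma^{3/2},
\]
with $c_0>0$ a numerical constant.

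In general, write $H=H_+-H_-$ with $H_+=\sum_{h_i>0}h_iy_iy_i^*$. We reduce the rank by Maurey's empirical method. Let $r=\lceil16c_0^{-2}\gamma^{-3}\rceil$, so that $r+1\le K^{1/8}$. With independent uniform phases $\zeta_{ki}$, put
\[
z_k=\sum_{h_i>0}\zeta_{ki}\sqrt{h_i}\,y_i,\qquad H'=\frac1r\sum_{k=1}^rz_kz_k^*-H_- .
\]
Every realization of $H'$ is covered by the previous case. The variable $|Z_\lambda(z_k)|^2$ has mean $Q_\lambda(H_+)$ and variance at most $Q_\lambda(H_+)^2$. By \eqref{eq:energy},
\[
\E_\zeta\Av|Q(H')-Q(H)|\le r^{-1/2}\Av Q(H_+)\le2r^{-1/2}\le\tfrac12c_0\gamma^{3/2}.
\]
The claim follows.
\end{proof}

\section{Conclusions}\label{sec:concl}

For a random window and polylogarithmic redundancy, the stability of Gabor phase retrieval is determined by one Fourier-analytic parameter of the sampling set. Robustness to erasures does not depend on the set at all.

Two quantitative questions remain. First, the error in Theorem \ref{thm:stab} is additive. Equation \eqref{eq:pair} shows that $\beta\le C\gamma\log^2M$ with high probability for every $\Lambda$, but we have no lower bound when $\gamma<K^{-c}$. Second, our powers of $\log M$ are large. One logarithm is necessary for stable scans: by Dirichlet's approximation theorem, $\gamma(F\times\Z_M)\to0$ whenever $|F|=o(\log M)$. We expect one logarithm to suffice.

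\begin{conjecture}
If $|\Lambda|/(M\log M)\to\infty$, then $\beta(g,\Lambda)-\gamma(\Lambda)$ and $M\Delta(p)/|\Lambda|-\kappa(p)$ tend to zero in probability.
\end{conjecture}

\appendix
\section{Proof of Theorem \ref{thm:dist}}

Fix $n$ and put $\eta=1/(16n)$. The constants $C,c>0$ depend only on $n$, and $K\ge\log^CM$ with $C$ as large as needed. We write $a\lessapprox b$ for $a\le C(\log M)^Cb$. For a random variable $X\ge0$, we write $X\prec b$ if
\[
\|X\|_{L^{D\log M}}\le C_D(\log M)^Cb\qquad\text{for every fixed }D.
\]
This relation is preserved by products, by conditional expectations, and by maxima of $M^C$ variables. It implies $X\lessapprox b$ outside an event of probability $M^{-D}$. All variables below have their fixed moments bounded by powers of $M$. For large $D$, such events therefore do not affect our bounds on expectations, and we call them \emph{negligible}. All signals lie in the unit ball.

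\subsection{Preliminary bounds}

Let $s_0=\lceil M/\log^5M\rceil$.

\begin{lemma}\label{lem:tame}
Let $\psi$ be standard Gaussian in a subspace of $\C^M$. Then
\begin{align*}
\sup_x\|Z(x,\psi)\|_\Lambda&\prec1,&\sup_x\max_{|S|\le2s_0}\|W(x,\psi)\|_{\ell_2(S)}&\prec\sqrt M,\\
\sup_x\|Z^\sharp(x,\psi)\|_\Lambda&\prec K^{-1/2},&\sup_x\|W^\sharp(x,\psi)\|_{\ell_2(G)}&\prec\sqrt M .
\end{align*}
Outside a negligible event, every $W(x,\psi)$ has at most $s_0$ entries of modulus greater than $L$.
\end{lemma}

\begin{proof}
The map $x\mapsto N^{-1/2}Z(x,\psi)$ is a Gaussian matrix series whose two variances in (K) are at most $1$ and $1/K$. This gives the first bound.

Let $\Xi(\psi)$ be $M^{-1/2}$ times the second supremum. It is a norm, and it is $1$-Lipschitz by Moyal's identity. By (R) and concentration, $\E\Xi\le C$ for the full space. The same holds for subspaces by Jensen's inequality. Hence $\Xi\prec1$, and $\Xi\le\log^{3/2}M$ except with probability $e^{-c\log^3M}$. On this event, at most $s_0$ entries exceed $L$, so $\|W^\sharp\|_{\ell_2}\le\Xi\sqrt M$. Off it, use Moyal's identity. The bound for $Z^\sharp$ follows from $Z_\lambda(x,\psi)=W_\lambda(Rx,\psi)$.
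\end{proof}

For a function $u$ on $\Lambda$, put $\B(u)=\Av(u_\lambda P_\lambda\otimes P_\lambda)$.

\begin{lemma}\label{lem:B}
We have $\|\B(u)\|^2\le2\|u\|_\Lambda^2/K$. For any orthonormal system $\{y_b\}$, we have $\sum_b\|\B(u)(x\otimes y_b)\|^2\le\|u\|_\Lambda^2/K$.
\end{lemma}

\begin{proof}
For $\Phi\in\C^M\otimes\C^M$, set $\Phi_d(m)=\Phi(m,m+d)$. On each of these slices, $U_{(k,\ell)}\otimes U_{(k,\ell)}$ acts as a unimodular multiple of $\pi(k,2\ell)$. The map $\ell\mapsto2\ell$ is at most two-to-one. By Minkowski's inequality and Moyal's identity,
\[
\Big(\sum_{\lambda\in G}|\langle(U_\lambda\otimes U_\lambda)\Phi,\Psi\rangle|^2\Big)^{1/2}\le\sqrt{2M}\sum_d\|\Phi_d\|\|\Psi_d\|\le\sqrt{2M}\,\|\Phi\|\|\Psi\| .
\]
The first claim follows by Cauchy--Schwarz. For the second, complete the system to a basis, expand the squares, and use $\tr(P_\lambda P_{\lambda'})=M\delta_{\lambda\lambda'}$.
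\end{proof}

This is where the cyclic structure matters. For the group $\Z_2^d$, the vector $\bar g$ is orthogonal to $Ug$ for every antisymmetric Pauli matrix $U$, so the analogue of Theorem \ref{thm:dist} is false.

\begin{lemma}\label{lem:two}
Let $g,h$ be independent standard Gaussian vectors in $\C^M$. There is a random variable $\Theta\prec1$ with the following properties.
\begin{enumerate}
\item[(a)] $\|\Av(e_\mu P_\lambda gh^*P_\lambda)\|\le\Theta K^{-1/2}$ for all $\mu$. Thus $\|Z(x,h)\overline{Z(y,g)}\|_U\le\Theta K^{-1/2}$ for all $x,y$.
\item[(b)] For all $x,y$ and all $|S|\le2s_0$, with $b_\mu=W_\mu(x,h)W_\mu(y,g)$,
\[
\Big\|Z(x,g)Z(y,h)-\frac1M\sum_{\mu\in S}b_\mu e_\mu\Big\|_U\le\Theta K^{-1/4}+K^{-3/4}\max_{\mu\notin S}|b_\mu| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'_\lambda$ denote either $P_\lambda$ for all $\lambda$, or $\overline{P_\lambda}$ for all $\lambda$. For fixed coefficients $(a_\lambda)_{\lambda\in G}$, inequality (K) and orthogonality give
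\begin{equation}\label{eq:flat}
\Big\|\sum_\lambda a_\lambda(P_\lambda g)(P'_\lambda h)^T\Big\|\prec\sqrt M\|a\|_{\ell_2}+M\|a\|_\infty+\Big\|\sum_\lambda a_\lambda P_\lambda\otimes(P'_\lambda)^T\Big\| .
\end{equation}
For (a), take $a=N^{-1}e_\mu1_\Lambda$ and $P'=\overline P$, and replace $h$ by $\bar h$. Then $(P')^T=P$, and Lemma \ref{lem:B} bounds the last term.

For (b), fix $\mu_0$ and put $m(\mu)=\Av e_{\mu+\mu_0}$. Split $m=m'+m''$, where $m'$ keeps the values of modulus at most $K^{-1/4}$. By \eqref{eq:pars}, $\|m\|_{\ell_2}^2=M/K$, so $\|m''\|_{\ell_1}\le MK^{-3/4}$. By \eqref{eq:fund2}, the Fourier coefficient to be estimated is
\[
\frac1M\sum_{\mu\in G}m'(\mu)b_\mu-\frac1M\sum_{\mu\in S}m'(\mu)b_\mu+\frac1M\sum_{\mu\notin S}m''(\mu)b_\mu .
\]
The second term is $\prec K^{-1/4}$ by Lemma \ref{lem:tame}. The third is at most $K^{-3/4}\max_{\mu\notin S}|b_\mu|$.

For the first term, write $m'(\mu)=\sum_{\lambda\in G}a_\lambda e_\mu(\lambda)$. Then
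\[
\|a\|_{\ell_2}^2\le1/N,\qquad\|a\|_\infty\le N^{-1}+M^{-2}\|m''\|_{\ell_1}\le2K^{-3/4}/M .
\]
Identity \eqref{eq:fund2} holds on all of $G$, so the first term equals $\sum_\lambda a_\lambda(g^*P_\lambda x)(h^*P_\lambda y)$. We bound it by \eqref{eq:flat}, with coefficients $\bar a$ and $P'=P$. The last norm there is that of the map $A\mapsto\sum\bar a_\lambda P_\lambda AP_\lambda$ in the Frobenius norm. By \eqref{eq:comm}, it equals $\|m'\|_\infty\le K^{-1/4}$. All these bounds are uniform in $x,y,S$, and we take the maximum over $\mu_0$.
\end{proof}

In the next lemma, $x$, $u$ and $\Pi$ may depend on $\psi$ in any way.

\begin{lemma}\label{lem:opp}
Let $\psi$ be standard Gaussian in a fixed subspace $Y$ of dimension $d\lessapprox sK^\eta$. Let $x$, a function $u$, and an orthogonal projection $\Pi$ be random, with $\|u\|_\Lambda\le1$ and $\|\Pi\T(xx^*)\Pi\|\le1/s$. Then
\[
\E\|(\Pi\otimes I)\B(u)(x\otimes\psi)\|^2\lessapprox K^{-1/4}.
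\]
\end{lemma}

\begin{proof}
Let $t=sK^{-1/3}$. Observe $\tilde u=u+\sqrt{N/t}\,\zeta$, where $\zeta$ is a new standard Gaussian vector in $\C^\Lambda$. By (I), this reveals information at most $t$. Write $u=\hat u+v$ with $\hat u=\E[u\mid\tilde u]$.

\emph{The part $\hat u$.} Choose $\psi'$ as in (I). The Gram matrix of the vectors $\Pi P_\lambda x$ has norm at most $N/s$. Schur's inequality for Hadamard products therefore gives
\[
\|(\Pi\otimes I)\B(\hat u)(x\otimes(\psi-\psi'))\|^2\le\|\psi-\psi'\|^2/s,
\]
and the right side has mean at most $K^{-1/3}$. Given $\hat u$, the map $x\mapsto\B(\hat u)(x\otimes\psi')$ is a Gaussian matrix series. Both of its variances are at most $2/K$ by Lemma \ref{lem:B}, so its norm is $\prec K^{-1/2}$.

\emph{The part $v$.} We have $\|v\|_\Lambda\le2$ and $v=\sqrt{N/t}\,(\E[\zeta\mid\tilde u]-\zeta)$. By (K) and Jensen's inequality, $\|\B(v)\|\prec t^{-1/2}$. Since $P_{\lambda'}P_\lambda$ is a multiple of $U_{\lambda-\lambda'}$, we can write $\B(v)^*\B(v)=\sum_\mu a_\mu U_\mu\otimes U_\mu$. The coefficients satisfy
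\[
\|a\|_{\ell_2}=M^{-1}\|\B(v)^*\B(v)\|_F\le M^{-1}\|\B(v)\|\|\B(v)\|_F\le2N^{-1/2}\|\B(v)\| .
\]
Let $\Pi_Y$ be the projection onto $Y$, and put $f_\mu=\psi^*U_\mu\psi-\tr(U_\mu\Pi_Y)$. Then $\max_\mu|f_\mu|\prec\sqrt d$ by the Hanson--Wright inequality. For an orthonormal basis $\{y_b\}$ of $Y$,
\[
\|\B(v)(x\otimes\psi)\|^2=\sum_b\|\B(v)(x\otimes y_b)\|^2+\sum_\mu a_\mu(x^*U_\mu x)f_\mu .
\]
The first sum is at most $4/K$ by Lemma \ref{lem:B}. By Moyal's identity, the second is at most $\sqrt M\|a\|_{\ell_2}\max_\mu|f_\mu|\prec\sqrt{d/(Kt)}\lessapprox K^{-1/4}$.
\end{proof}

\subsection{Decomposition into scales}

Until Section \ref{sec:single}, $g_1,\dots,g_n$ are independent standard Gaussian vectors in $\C^M$, and $x_1,\dots,x_n$ are random signals that may depend on them in any way. We enlarge the probability space when necessary. A \emph{scale} is one of the numbers $s=K,2K,4K,\dots$, up to and including the first one that is at least $M$.

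\begin{lemma}\label{lem:scales}
There are increasing $\sigma$-algebras $\mathcal G_s$, random mutually orthogonal projections $\Pi_s$ with sum $I$, and random vectors $\psi_{i,s}$, with the following properties.
\begin{enumerate}
\item[(i)] $\Pi_s$ and all $\psi_{i,s'}$ with $s'<s$ are $\mathcal G_s$-measurable. Given $\mathcal G_s$, the vectors $\psi_{1,s},\dots,\psi_{n,s}$ are independent and standard Gaussian in $\ran\Pi_s$.
\item[(ii)] The rank of $\Pi_s$ is always $\lessapprox sK^\eta$.
\item[(iii)] $\E\|\Pi_sg_i-\psi_{i,s}\|^2\lessapprox sK^{-\eta}$.
\item[(iv)] Outside a negligible event, $\|\Pi_s\T(x_ix_i^*)\Pi_s\|\le1/s$ for all $i$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct decreasing projections $E_s$ with $\|E_s\T(x_ix_i^*)E_s\|\le1/s$, and put $\Pi_s=E_s-E_{2s}$. By \eqref{eq:moyal}, we may start with $E_K=I$. At the last scale we take $E_{2s}=0$, and (ii) holds there because $M\le s$.

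Suppose that $E_s$ has been constructed, and condition on the signals and on all previous observations. Fix $x=x_i$. Let $A=E_s\T(xx^*)E_s$ and $t=sK^{-2\eta}$. Observe $z=x+w/\sqrt t$ and $z'=x+w'/\sqrt t$, with new independent standard Gaussian vectors $w,w'$. The Hermitian part $\hat A$ of $E_s\T(zz'^*)E_s$ has mean $A$. Write $\hat A=A+A'+A''$, where $A'$ is linear and $A''$ is bilinear in the noise. Then
\[
\|A'\|\prec(st)^{-1/2}=K^\eta/s,\qquad\|A'\|_F^2\prec(Kt)^{-1}\le1/s,\qquad\|A''\|\prec K^{2\eta-1/2}/s .
\]
The first bound follows from Cauchy--Schwarz, $\|A\|\le1/s$ and Lemma \ref{lem:tame}. The second follows from $\E\|\T(xw^*)\|_F^2\le1/K$, and the third from Lemma \ref{lem:two}(a). Also, $\|A\|_F^2\le\|A\|\tr A\le1/s$.

Outside a negligible event, we thus have $\|A''\|\le1/(32s)$, $\|A+A'\|_F^2\lessapprox1/s$ and $\|\hat A\|\le b/s$, where $b=K^\eta\log^CM$. On this event, Weyl's inequality shows that $\hat A$ has $\lessapprox s$ eigenvalues greater than $1/(16s)$.

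Repeat the observation independently $\ell=\lceil b\log^2M\rceil$ times, obtaining $\hat A_1,\dots,\hat A_\ell$. With $(\cdot)_+$ denoting the positive part, put
\[
F_j=(\hat A_j)_+\,1_{\{\|\hat A_j\|\le b/s\}}+\frac1{16s}I .
\]
Since $(\hat A_j)_+\succeq\hat A_j$, we have $\E F_j\succeq A$. Clearly also $\E F_j\succeq I/(16s)$. Apply (C) to the matrices $(\E F_j)^{-1/2}F_j(\E F_j)^{-1/2}$, which have norm at most $16b+1$. Outside a negligible event, $\ell^{-1}\sum_jF_j\succeq A/2$.

Do this for each $i$. Let $E_{2s}$ project onto the part of $\ran E_s$ that is orthogonal to all eigenvectors of the matrices $\hat A_j$ with eigenvalue greater than $1/(16s)$. Then $E_{2s}F_jE_{2s}\preceq I/(8s)$, so $\|E_{2s}AE_{2s}\|\le1/(4s)$, as required. Outside a negligible event, we have removed $\lessapprox\ell s\lessapprox sK^\eta$ dimensions. If the number exceeds this bound, set $E_{2s}=E_s$ instead. This proves (ii) and (iv).

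Let $\mathcal O_s$ consist of all observations made at scales up to $s$. It determines $\Pi_{s'}$ for $s'\le s$. By (I), its mutual information with $(g_1,\dots,g_n)$ is at most the sum of $2n\ell t$ over these scales, which is $\lessapprox sK^{-\eta}$. Let $\mathcal F_s$ be generated by $\mathcal O_s$ and the vectors $\Pi_{s'}g_i$ with $s'<s$. Consider the law of $(\Pi_sg_i)_i$ given $\mathcal F_s$. By the chain rule, its expected relative entropy with respect to the standard Gaussian law on $(\ran\Pi_s)^n$ is also $\lessapprox sK^{-\eta}$.

Draw $(\psi_{i,s})_i$ from an optimal coupling of these two laws, given $\mathcal F_s$ and $(\Pi_sg_i)_i$, using new randomness. Then (iii) follows from (I). Let $\mathcal G_s$ be generated by $\mathcal F_s$ and the vectors $\psi_{i,s'}$ with $s'<s$. These vectors are functions of $\mathcal F_s$ and of independent randomness, so conditioning on them does not change the law of $(\psi_{i,s})_i$. This proves (i).
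\end{proof}

On the exceptional event in (iv), we replace all $x_i$ by $0$. This has a negligible effect on the expectations below, and (iv) now holds everywhere. By \eqref{eq:moyal}, (iii) and (iv),
\begin{equation}\label{eq:approx}
\E\Big\|Z(x_i,g_i)-\sum_sZ(x_i,\psi_{i,s})\Big\|_\Lambda^2\lessapprox K^{-\eta}.
\end{equation}

\subsection{Integration by parts}

Fix scales $s_1,\dots,s_n$, and write $\psi_i=\psi_{i,s_i}$. Let $X_i$ be $Z(x_i,\psi_i)$ or its conjugate. Two factors have the \emph{same type} if both or neither are conjugated. For a set $J$ of indices, put $X_J^\flat=\prod_{i\in J}X_i^\flat$.

\begin{lemma}\label{lem:ibp}
Let $1\in I\subset\{1,\dots,n\}$, and suppose that $s_1=\max_{i\in I}s_i$. Let $\omega$ be any random variable with at most $\exp(K^{3/4})$ values. There are random functions $\theta_i$ on $\Lambda$, for $i\in I\setminus\{1\}$, with $\E\|\theta_i\|_A^2\lessapprox1$, such that
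\[
\Big|\E\Av a\Big(X_1^\flat X_J^\flat-\sum_{i\in J}\theta_iX^\flat_{J\setminus\{i\}}\Big)\Big|\lessapprox K^{-\eta/2}
\]
for every $J\subset I\setminus\{1\}$ and every function $a$ on $\Lambda$ that is determined by $\omega$ and satisfies $\|a\|_\infty\lessapprox1$.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $X_1=Z(x_1,\psi_1)$. Put $s=s_1$, $\Pi=\Pi_s$ and $t=sK^{-\eta}\ge K^{3/4}$. For $i\in I$, observe $z_i=x_i+w_i/\sqrt t$, with new independent standard Gaussian vectors $w_i$. Let $\xi_i$ be $t^{-1/2}Z(w_i,\psi_i)$, conjugated if $X_i$ is. By (ii), $\|\xi_i\|_\infty\prec K^\eta$.

Let $\mathcal H$ be generated by $\mathcal G_s$ and the vectors $\psi_{i,s}$ with $i\ne1$. It determines $\psi_i$ for $i\in I\setminus\{1\}$. Given $\mathcal H$, the vector $\psi_1$ is standard Gaussian in $\ran\Pi$. Let $\mathcal H'$ be generated by $\mathcal H$, $\omega$ and the $z_i$, and put $\hat\psi=\E[\psi_1\mid\mathcal H']$. Applying (I) conditionally on $\mathcal H$, we get
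\begin{equation}\label{eq:drift}
\hat\psi\in\ran\Pi,\qquad\E\|\hat\psi\|^2\le K^{3/4}+nt\le(n+1)t .
\end{equation}

\emph{Step 1: replacing $\psi_1$ by $\hat\psi$.} In this proof, $\approx$ denotes an error $\lessapprox K^{-\eta/2}$. We claim that
\begin{align}
\E\Av aX_1^\flat X_J^\flat&\approx\E\Av aZ(z_1,\psi_1)\prod_{i\in J}(X_i^\flat+\xi_i)\notag\\
&\approx\E\Av aZ(z_1,\hat\psi)\prod_{i\in J}(X_i^\flat+\xi_i).\label{eq:noisy}
\end{align}
The first relation follows from Lemma \ref{lem:tame}, since the noises are independent and centered. For the second, let $\tilde X_i$ be the pointwise projection of $X_i+\xi_i$ onto the disc of radius $K^\eta\log^CM$. This function is $\mathcal H'$-measurable. Outside a negligible event, $X_i^\flat+\xi_i$ takes values in that disc, so
\[
\|\tilde X_i-(X_i^\flat+\xi_i)\|_\Lambda\le\|X_i^\sharp\|_\Lambda\prec K^{-1/2}.
\]
We also have $\|Z(z_1,\psi_1)\|_\Lambda\prec K^\eta$, and the same holds for $\hat\psi$ by Jensen's inequality. In either of the last two expectations in \eqref{eq:noisy}, we may therefore replace the product by $\prod\tilde X_i$, at a cost $\lessapprox K^{n\eta-1/2}$. The two resulting expectations are equal.

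\emph{Step 2: the small terms.} Expand the last expression in \eqref{eq:noisy} in the noises. Below, $u$ denotes the product of $a$ and the factors that are not displayed. It satisfies $\|u\|_\infty\prec K^{n\eta}=K^{1/16}$, and it is independent of the displayed noise.

The term without noise is $\lessapprox\E\|Z(x_1,\hat\psi)\|_\Lambda$. By (iv) and \eqref{eq:drift}, this is $\lessapprox\sqrt{t/s}=K^{-\eta/2}$.

For the other terms we use the following consequence of \eqref{eq:drift}. If a random matrix $\J$ is independent of $w_i$, then
\begin{equation}\label{eq:cs}
t^{-1/2}\,\E|\hat\psi^*\J w_i|\le C(\E\|\J\|_F^2)^{1/2},
\end{equation}
and the same holds with $\bar w_i$ in place of $w_i$.

A term that contains $w_1$ has this form, with $\J=\Av(u_\lambda P_\lambda)$. Here $\|\J\|_F^2=\|u\|_\Lambda^2/K$, so the term is $\approx0$.

Every remaining term has the form $\E\Av uZ(x_1,\hat\psi)\xi_i$ with $i\in J$. If $X_i$ is conjugated, then \eqref{eq:cs} applies with $\bar w_i$ and
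\[
\J=\Pi\Av\big(u_\lambda(P_\lambda x_1)(P_\lambda\psi_i)^T\big),\qquad\|\J\|_F=\|(\Pi\otimes I)\B(u)(x_1\otimes\psi_i)\| .
\]
Apply Lemma \ref{lem:opp} conditionally on $\mathcal G_{s_i}$, using (ii) and $s_i\le s$. The term is $\lessapprox K^{1/16-1/8}$, and hence $\approx0$.

If $X_i$ is not conjugated, then by \eqref{eq:fund1} the matrix in \eqref{eq:cs} is
\begin{equation}\label{eq:J}
\J=\Av(u_\lambda P_\lambda x_1\psi_i^*P_\lambda)=\frac1M\sum_\mu\Av(ue_\mu)W_\mu(x_1,\psi_i)U_\mu^* .
\end{equation}
Splitting $W=W^\sharp+W^\flat$ and using \eqref{eq:pars}, we obtain
\[
\|\J\|_F^2\le\frac2M\|W^\sharp(x_1,\psi_i)\|_{\ell_2}^2\|u\|_U^2+\frac{2L^2}K\|u\|_\Lambda^2 .
\]
Suppose that $u=u'\xi_j$ contains a further noise factor. Given everything except $w_j$, each $\Av(ue_\mu)$ is a centered Gaussian variable of variance at most $t^{-1}\|u'\|_\Lambda^2\sup_x\|Z(x,\psi_j)\|_\Lambda^2$. By Lemma \ref{lem:tame}, $\|u\|_U\prec K^{1/16}t^{-1/2}$, and the term is again $\approx0$.

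\emph{Step 3: the main terms.} We are left with the terms in which $X_i$ is not conjugated and $u=aX^\flat_{J\setminus\{i\}}$ contains no noise. Let $\E_w$ denote the average over all the noises $w_j$, and put
\[
D_i=t^{-1/2}\,\E_w[w_i\hat\psi^*].
\]
By Bessel's inequality, $\|D_i\|_F^2\le t^{-1}\E_w\|\hat\psi\|^2$, so $\E\|D_i\|_F^2\le n+1$. By \eqref{eq:J}, the term equals
\[
\E\tr(\J D_i)=\E\Av(u\tilde\theta_i),\qquad\tilde\theta_i=\frac1M\sum_\mu W_\mu(x_1,\psi_i)\tr(U_\mu^*D_i)\,e_\mu .
\]
Define $\theta_i$ by the same formula, with $W^\sharp$ in place of $W$. Since $\sum_\mu|\tr(U_\mu^*D_i)|^2=M\|D_i\|_F^2$, Cauchy--Schwarz and \eqref{eq:pars} give
\[
\|\theta_i\|_A\le M^{-1/2}\|W^\sharp(x_1,\psi_i)\|_{\ell_2}\|D_i\|_F,\qquad\|\tilde\theta_i-\theta_i\|_\Lambda\le LK^{-1/2}\|D_i\|_F .
\]
Thus $\E\|\theta_i\|_A^2\lessapprox1$, and we may replace $\tilde\theta_i$ by $\theta_i$. For conjugated $X_i$, put $\theta_i=0$. None of these functions depends on $J$ or on $a$.
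\end{proof}

\subsection{Wick's formula for independent windows}

For a symmetric array $(\tau_{ij})$, let $\Haf_I(\tau)$ be the sum, over all partitions of $I$ into pairs, of the product of the corresponding entries. It is $1$ if $I$ is empty and $0$ if $|I|$ is odd.

We call a random function $\tau$ a \emph{profile} of a pair $(X,X')$ of random functions if
\[
\|\tau\|_A\prec1\qquad\text{and}\qquad\E\|XX'-\tau\|_U\lessapprox K^{-c}.
\]
After setting $\tau=0$ on a negligible event, we may assume that $\|\tau\|_A\lessapprox1$ always holds. Since $\|f\|_\Lambda^2\le\|f\|_U\|f\|_A$, any two profiles of the same pair satisfy
\begin{equation}\label{eq:unique}
\E\|\tau-\tau'\|_\Lambda^2\lessapprox K^{-c}.
\end{equation}

\begin{proposition}\label{prop:wick}
Let $Z_i$ be $Z(x_i,g_i)$ or its conjugate, and let $\tau_{ij}$ be a profile of $(Z_i,Z_j)$ for each $i\ne j$. Then, for every $I\subset\{1,\dots,n\}$,
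\[
\E\Big\|\prod_{i\in I}Z_i^\flat-\Haf_I(\tau)\Big\|_U\lessapprox K^{-c}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: profiles at fixed scales.} Consider factors $X_i,X_j$ as in the previous subsection, with $i\ne j$. Each $\psi_i$ is the average of the two vectors $\psi_i^\pm=\psi_i\pm(I-\Pi_{s_i})w_i$, where $w_i$ is a new standard Gaussian vector. By (i), each of the four pairs $(\psi_i^\pm,\psi_j^\pm)$ consists of independent standard Gaussian vectors in $\C^M$.

Apply Lemma \ref{lem:two} to these pairs. For opposite types, part (a) gives the profile $0$. For equal types, use part (b), with $S$ the set where one of the two factors of $b_\mu$ exceeds $L$ in modulus. Lemma \ref{lem:tame} bounds $|S|$ and the $A$-norm of the resulting function. Averaging over the four pairs gives a profile $\rho_{ij}$ of $(X_i,X_j)$. It is also a profile of $(X_i^\flat,X_j^\flat)$, by Lemma \ref{lem:tame}.

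\emph{Step 2: induction at fixed scales.} We show by induction on $|I|$ that
\begin{equation}\label{eq:block}
\E\|X_I^\flat-\Haf_I(\rho)\|_U\lessapprox K^{-c},
\end{equation}
where $c$ may decrease at each step. The empty set is trivial. Otherwise, relabel so that $1\in I$ has the largest scale, and put $J=I\setminus\{1\}$. Choose random $\mu\in G$ and $\zeta\in\{\pm1,\pm i\}$ such that $a=\zeta e_\mu$ satisfies
\[
\Real\Av a\big(X_I^\flat-\Haf_I(\rho)\big)\ge\tfrac12\|X_I^\flat-\Haf_I(\rho)\|_U .
\]

For $i\in J$, put $f_i=a\Haf_{J\setminus\{i\}}(\rho)$. There is a deterministic $b\lessapprox1$ with $\|f_i\|_A\le b$. Let $k=\lceil\sqrt K\rceil$. Maurey's empirical method gives a function
\[
\tilde f_i=\frac{2b}k\sum_{l=1}^k\zeta_le_{\mu_l},\qquad\zeta_l\in\{0,\pm1,\pm i\},\qquad\|f_i-\tilde f_i\|_\Lambda\le\frac{2b}{\sqrt k}.
\]
The variable $\omega=(a,(\tilde f_i)_{i\in J})$ takes at most $(5M^2)^{nk+1}\le\exp(K^{3/4})$ values. Let $\theta_i$ be given by Lemma \ref{lem:ibp} for this $\omega$. Up to errors $\lessapprox K^{-c}$,
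\begin{align*}
\E\Av aX_I^\flat&\approx\sum_{i\in J}\E\Av a\theta_iX^\flat_{J\setminus\{i\}}\approx\sum_{i\in J}\E\Av f_i\theta_i\approx\sum_{i\in J}\E\Av\tilde f_i\theta_i\\
&\approx\sum_{i\in J}\E\Av\tilde f_iX_1^\flat X_i^\flat\approx\sum_{i\in J}\E\Av f_i\rho_{1i}=\E\Av a\Haf_I(\rho).
\end{align*}
The first relation is Lemma \ref{lem:ibp}. The second uses the induction hypothesis and the bound on $\E\|\theta_i\|_A^2$; the $U$-norm in \eqref{eq:block} is always $\lessapprox1$, so its second moment is small too. The third replaces $f_i$ by $\tilde f_i$. The fourth is Lemma \ref{lem:ibp} with the set $\{i\}$ and the weight $\tilde f_i$. The fifth replaces $\tilde f_i$ by $f_i$ and uses the definition of a profile. This proves \eqref{eq:block}.

\emph{Step 3: summing over scales.} Let $X_{i,s}$ be $Z(x_i,\psi_{i,s})$, conjugated if $Z_i$ is. Fix a profile for each pair $(X_{i,s},X_{j,s'})$, and let $\tau'_{ij}$ be their sum over $s$ and $s'$. There are $O(\log M)$ scales, so \eqref{eq:approx} shows that $\tau'_{ij}$ is a profile of $(Z_i,Z_j)$.

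The functions $Z_i^\flat$ and $\sum_sX_{i,s}^\flat$ are both $\lessapprox1$ in the supremum norm. By \eqref{eq:approx} and Lemma \ref{lem:tame}, their mean square distance is $\lessapprox K^{-\eta}$. Summing \eqref{eq:block} over all choices of scales therefore proves the proposition with $\tau'$ in place of $\tau$. By \eqref{eq:unique}, we may replace $\tau'$ by $\tau$.
\end{proof}

\subsection{A single window}\label{sec:single}

Let $g$ be standard Gaussian, and fix a choice of conjugations. Call $(x_1,\dots,x_n,S)$ \emph{admissible} if
\[
|S|\le MK^{-1/4},\qquad|W_\mu(x_i,g)|\le K^{1/4}\quad\text{for all }i\text{ and all }\mu\notin S .
\]
Let $Y_i$ be $Z(x_i,g)$ or its conjugate, as chosen. For two unconjugated factors, put $\sigma_{ij}=0$ and
\[
\tau_{ij}=\frac1M\sum_{\mu\in S}W_\mu(x_i,g)W_\mu(x_j,g)\,e_\mu .
\]
For two conjugated factors, take the conjugates of these. If only $Y_j$ is conjugated, put $\sigma_{ij}=\sigma_{ji}=\langle x_i,x_j\rangle$ and $\tau_{ij}=\tau_{ji}=0$. We claim that, for every $I$,
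\begin{equation}\label{eq:sup}
\E\sup\|Y_I^\flat-\Haf_I(\sigma+\tau)\|_U\lessapprox K^{-c},
\end{equation}
where the supremum is over admissible tuples. By measurable selection, it suffices to bound the expectation for an arbitrary admissible tuple that is a function of $g$.

Let $(h_1,\dots,h_n)$ be a centered circular Gaussian family, independent of $g$, with $\E h_ih_j^*=(n\delta_{ij}-1)I$. Then the vectors $g_i=(g+h_i)/\sqrt n$ are independent and standard Gaussian. Let $Z_i$ and $N_i$ be $Z(x_i,g_i)$ and $Z(x_i,h_i)$, conjugated if $Y_i$ is.

The signals are independent of the $h_j$, so $\|W(x_i,h_j)\|_\infty\prec1$ and $\|N_i\|_\infty\prec1$. Hence $\max_{\mu\notin S}|W_\mu(x_i,g_j)|\prec K^{1/4}$. For two unconjugated factors, Lemma \ref{lem:two}(b) now shows that
\[
\frac1M\sum_{\mu\in S}W_\mu(x_i,g_j)W_\mu(x_j,g_i)\,e_\mu
\]
is a profile of $(Z_i,Z_j)$. By Lemma \ref{lem:tame}, its distance from $\tau_{ij}/n$ in the $A$-norm is $\prec\sqrt{|S|/M}\le K^{-1/8}$. Together with Lemma \ref{lem:two}(a), this shows that $\tau_{ij}/n$ is a profile of $(Z_i,Z_j)$ in all cases.

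Since $Y_i+N_i=\sqrt nZ_i$, Lemma \ref{lem:tame} gives $\|Y_i^\flat+N_i-\sqrt nZ_i^\flat\|_\Lambda\prec K^{-1/2}$. Proposition \ref{prop:wick} and Jensen's inequality yield
\begin{equation}\label{eq:wickord}
\E\|\mathcal W_I-\Haf_I(\tau)\|_U\lessapprox K^{-c},\qquad\mathcal W_I=\E_h\prod_{i\in I}(Y_i^\flat+N_i).
\end{equation}
For $i\ne j$ we have $\E_hN_iN_j=-\sigma_{ij}$. Therefore $\mathcal W_I=\sum_{J\subset I}\Haf_J(-\sigma)Y^\flat_{I\setminus J}$. The identity
\[
\sum_{J\subset I}\Haf_J(\sigma)\Haf_{I\setminus J}(\tau)=\Haf_I(\sigma+\tau)
\]
holds for any two arrays. It first inverts this formula, giving $Y_I^\flat=\sum_{J\subset I}\Haf_J(\sigma)\mathcal W_{I\setminus J}$, and then turns \eqref{eq:wickord} into \eqref{eq:sup}.

We can now finish the proof. By Markov's inequality, Lemma \ref{lem:tame} and (R), the following three statements hold together with probability at least $1/2$:
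\begin{itemize}
\item all the suprema in \eqref{eq:sup}, for all choices of conjugations, are at most $K^{-c}$;
\item $\sup_x\|W^\sharp(x,g)\|_{\ell_2}^2\lessapprox M$, which implies (a);
\item the inequality in (R) holds with $s=MK^{-1/4}$ and $\delta=K^{-1/10}$.
\end{itemize}
Let $E$ have an orthonormal basis $y_1,\dots,y_r$ with $r\le K^{1/8}$, and put
\[
S=\Big\{\mu:\ \sum_k|W_\mu(y_k,g)|^2>K^{1/2}\Big\}.
\]
For $\mu\in S$ we have $\sum_k|W^\sharp_\mu(y_k,g)|^2\ge K^{1/2}/4$. Hence $|S|\lessapprox rMK^{-1/2}$, and so $|S|\le MK^{-1/4}$. Thus $S$ is admissible for all unit vectors in $E$. The map
\[
Vx=\big((1+\delta)M\big)^{-1/2}\,1_S\,W(x,g)
\]
has norm at most one. By Wick's formula, the corresponding moments of $\Gamma$ are $\Haf_I(\sigma+\tau/(1+\delta))$. They differ from $\Haf_I(\sigma+\tau)$ by $O(\delta)$, which proves (b) on this event.

It remains to improve the probability. By Gaussian concentration, with probability at least $1-e^{-\sqrt K}\ge1-M^{-11}$, the window is within distance $2K^{1/4}$ of a window for which (a) and (b) hold. By \eqref{eq:moyal}, such a perturbation changes every $Z(x)$ by at most $2K^{-1/4}$ in $\|\cdot\|_\Lambda$. Keeping the same maps $V$, it increases the errors in (a) and (b) by at most $2nL^nK^{-1/4}$. Decreasing $c_n$ and increasing $C_n$ completes the proof.\qed

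\end{document}
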